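\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Ord}{{\cal O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\bar\lambda^2}

\begin{document}

\title{\boldmath $CP$ Asymmetries and the $\sin2\beta$ Measurement\\
beyond First Order in $SU(3)$ Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $CP$ asymmetry in $B\to\psi K_S$ measures $\sin2\beta$ up to a correction
proportional to $V_{ub}$. Existing flavor symmetry methods subtract this
correction with an error of first order in $SU(3)$ breaking. We show how to
remove that error. The first section describes the observables and the present
status. The second derives a relation among six decays in which all first order
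$SU(3)$ breaking cancels, without using factorization, the OZI rule, or the
neglect of annihilation amplitudes. For generic strong phases, and up to a
twofold ambiguity, it gives the difference of the $B_d$ and $B_s$ mixing phases
with a second order error, and hence $\beta$ in the standard model. The third
section gives a linear relation, valid through first order in $SU(3)$ breaking
and in $1/N_c$, which has no such ambiguity and involves only decays that have
been observed. It also shows that only the difference of the phases can be
obtained to this order, and that $SU(3)$ cannot do better.
\end{abstract}

\tableofcontents

\section{\boldmath The $\sin2\beta$ Measurement: Amplitudes, Observables and
Present Status}

\subsection{Motivation}

The $B\to\psi K_S$ amplitude is a sum of two terms, whose CKM factors differ in
size by about a factor of 50. Dropping the smaller one gives
$S_{\psi K_S}=\sin2\beta$ at the percent level, as explained in Ligeti's
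lectures~\cite{ZL}. The measurements have since reached about that
precision~\cite{CMS}. Progress therefore depends on the smaller term, which
cannot be computed from first principles.

The standard remedy is to measure this term in $b\to c\bar cd$ decays, where it
is enhanced, and to transfer it to $B\to\psi K_S$ with flavor $SU(3)$. The error
is then the original correction times the $SU(3)$ breaking parameter,
$\ep\sim0.2$. Our aim is to replace $\ep$ by $\ep^2$.

We assume that decay amplitudes are those of the standard model (SM), and allow
arbitrary phases in $B_d$ and $B_s$ mixing. The angle $\gamma$ is taken from
$B\to DK$. As usual, $\Ord(\ep^n)$ means terms with at least $n$ insertions of
the quark mass difference in an expansion about the $SU(3)$ limit. Isospin
violation, including that from electroweak penguins, is denoted by
$\delta_I\sim1\%$. It is set to zero in the derivations and restored in
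Sec.~\ref{sec:acc}.

\subsection{What the asymmetries measure}

We label the decay $B_q\to\psi M$ by $f=qM$. It is mediated by a $b\to j$
transition, with
\beq
j=s:\quad dK,\ s\pi,\ s\eta,\ s\eta'\,,\qquad\qquad
j=d:\quad sK,\ d\pi,\ d\eta,\ d\eta'\,.
\eeq
Here $\pi$ means $\pi^0$, and $K$ means $K^0$ in $B_d$ decay and $\bar K^0$ in
$B_s$ decay. After dividing out $V_{cb}^*V_{cj}$ and its conjugate, the
amplitude and its $CP$ conjugate are
\beq\label{amp}
a_f=T_f+z_jP_f\,,\qquad \bar a_f=T_f+z_j^*P_f\,,\qquad
z_j=\frac{V_{ub}^*V_{uj}}{V_{cb}^*V_{cj}}\,.
\eeq
This defines $T_f$ and $P_f$ by their CKM factors, with no reference to
diagrams. We write $r_f=P_f/T_f$, and allow it to be of order one with any
strong phase. The CKM ratios are
\beq
z_d=-Re^{i\gamma}\,,\qquad z_s=\lb Re^{i\gamma}\,,\qquad
R\simeq0.38\,,\qquad \lb\simeq0.053\,,
\eeq
where a phase $\beta_K<10^{-3}$ in $z_s$ is neglected. We count
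$\lb\lesssim\ep$. The correction to the phase measured in $B\to\psi K_S$ is set
by
\beq
\kappa\equiv2\,\im z_s\simeq0.037\simeq2.1^\circ\,.
\eeq

The time dependent rates determine
\beq\label{lam}
\lambda_f=\eta_f\,e^{-i\phi_q}\,\frac{\bar a_f}{a_f}\equiv\eta_f\,e^{-i\Phi_f}\,,
\eeq
where $\eta_f$ is the $CP$ eigenvalue and $\phi_q$ is the mixing phase. In the
SM, $\phi_d=2\beta$ and $\phi_s=-2\beta_s$. The real part of $\Phi_f$ is the
effective phase quoted by experiments, and we take the usual solution, the one
closest to $\phi_q$. The imaginary part, $\ln|\lambda_f|$, follows from the
direct asymmetry $C_f$. The small effects of $\epsilon_K$, $|q/p|\neq1$ and
$\Delta\Gamma_d$ are known~\cite{GKL}, and we assume that they have been
corrected for.

Let $\Delta_f=\Phi_f-\phi_q$. Equation~(\ref{lam}) reads
$e^{-i\Delta_f}(1+z_jr_f)=1+z_j^*r_f$. Its exact solution is
\beq\label{h}
\kappa\,r_f=\begin{cases} h_f\,, & j=s\,,\\ -\lb\,h_f\,, & j=d\,,\end{cases}
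\qquad
h_f\equiv\frac{2\sin\gamma\,\sin(\Delta_f/2)}{\sin(\gamma-\Delta_f/2)}
=\Delta_f+\Ord(\Delta_f^2)\,.
\eeq

The magnitudes of $T_f$ and $P_f$ can also be measured, as is familiar from
$B\to\pi\pi$~\cite{Charles}. Let $\Gamma_f=(|a_f|^2+|\bar a_f|^2)/2$ be the
$CP$-averaged rate at $t=0$, with CKM and phase space factors removed, and
define
\beq
D_f(x)\equiv\tfrac12\,|a_f-e^{ix}\bar a_f|^2
=\Gamma_f\Big[1-\sqrt{1-C_f^2}\,\cos(\re\Delta_f-x)\Big].
\eeq
In $a_f-e^{ix}\bar a_f$, the $T_f$ term cancels for $x=0$ and the $P_f$ term
cancels for $x=2\gamma$. Therefore
\beq\label{TP}
D_f(0)=2\,(\im z_j)^2\,|P_f|^2\,,\qquad
D_f(2\gamma)=2\sin^2\!\gamma\;|T_f|^2\,.
\eeq

\subsection{Control modes and the present status}

To get $\phi_d$ from $\Phi_{dK}$, one needs $r_{dK}$. It can be approximated by
$r_{sK}$~\cite{Fleischer}, or by $r_{d\pi}$ if annihilation-type amplitudes are
dropped~\cite{CPS,FFJM}. Similarly, $B_d\to\psi\eta^{(\prime)}$ have been
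proposed as control modes for $B_s\to\psi\eta^{(\prime)}$~\cite{FKR}.
Jung~\cite{Jung} included first order $SU(3)$ breaking in $T_f$, but not in
$P_f$. Ligeti and Robinson~\cite{LR} found a relation for $\beta$ that needs no
diagrammatic assumptions. Its corrections are of order $\kappa\ep$, $\kappa R$
and $\delta_I$. A different approach estimates $r_f$ using an operator product
expansion and $1/N_c$ counting~\cite{FNW}.

The most complete recent analysis is the global fit of De Bruyn, Fleischer and
Malami~\cite{DFM}, who assign an uncertainty of $0.3^\circ$ to $\phi_d$ for
$SU(3)$ breaking. For the analogous correction to $\phi_s$, LHCb finds that the
uncertainty from $SU(3)$ breaking may exceed the experimental one~\cite{LHCbrho}.
All of these symmetry methods leave an error of order $\kappa\ep$. We will see in
Sec.~\ref{sec:nogo} that no better fit to the same observables can remove it.

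Sum rules whose corrections start at second order are known for
amplitudes~\cite{GR,GGS} and for rates~\cite{GGPS}. They rest on the observation
that a relation symmetric under $d\leftrightarrow s$ has no first order
correction, and we use that idea below. It does not by itself solve our problem,
because the symmetric relation contains the state $d\bar d-s\bar s$. This is a
superposition of $\pi^0$ and $\eta$, and the relative strong phases of decays to
different particles cannot be measured. The new step is to eliminate these
phases without losing an order in $\ep$.

\subsection{Summary}

\begin{itemize}
\item Given $\phi_q$ and $\gamma$, the time dependent rates of a mode determine
$P_f/T_f$, $|T_f|$ and $|P_f|$, but not the strong phases between modes.
\item Present symmetry methods reduce the hadronic error of $2\beta$ from
$\kappa$ to $\kappa\ep$.
\end{itemize}

\section{\boldmath A Relation without First Order $SU(3)$ Breaking}

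\subsection{\boldmath The $SU(3)$ limit and an amplitude sum rule}

Let $X$ stand for $T$, $P$, or a fixed linear combination of the two. Write
$X_{ij}(M)$ for the amplitude with spectator quark $i=d,s$, transition $b\to j$,
and a light meson whose flavor matrix is $M$. The entry $M_{kl}$ is the
coefficient of $q_k\bar q_l$, and
\beq
M_{\pi}=\tfrac1{\sqrt2}\,{\rm diag}(1,-1,0)\,,\qquad
M_{\eta}=\tfrac1{\sqrt6}\,{\rm diag}(1,1,-2)\,.
\eeq
The amplitude is linear in $M$. At each order in $\ep$ it is an $SU(3)$
invariant built from the states, the weak Hamiltonian and the quark mass matrix.
The $\eta'$ is not degenerate with the octet, so $\eta$--$\eta'$ mixing is one of
the $\Ord(\ep)$ effects contained in this expansion. The same holds for the
dependence on the meson masses.

We use the $U$-spin subgroup, which acts on $(d,s)$. The mesons $(B_d,B_s)$ form
a doublet, as do the $b\to(d,s)$ operators. The neutral octet mesons form a
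triplet and a singlet. In the symmetry limit there are therefore two invariants,
$M_{ij}$ and $\delta_{ij}M_{uu}$. The second is absent from $T$, since isospin
requires $T_{s\pi}=0$ to all orders in $\ep$. Thus
\beq
T_{ij}=t\,M_{ij}\,,\qquad P_{ij}=t\,(p\,M_{ij}+e\,\delta_{ij}M_{uu})\,,
\eeq
with complex constants $t$, $p$ and $e$. The resulting amplitudes, which are well
known~\cite{Jung,LR}, are listed in Table~\ref{tab:su3}. The parameter $e$
describes the exchange amplitude that is often neglected. We keep it arbitrary.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}\hline\hline
$f$ & $dK$ & $sK$ & $d\pi$ & $d\eta$ & $s\eta$ & $s\pi$\\ \hline
$n_f=T_f/t$ & $1$ & $1$ & $-1/\sqrt2$ & $1/\sqrt6$ & $-2/\sqrt6$ & $0$\\
$r_f$ & $p$ & $p$ & $p-e$ & $p+e$ & $p-e/2$ & ---\\ \hline\hline
\end{tabular}
\caption{Amplitudes in the $SU(3)$ limit. For the last mode,
$P_{s\pi}=te/\sqrt2$.}
\label{tab:su3}
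\end{table}

The symmetry breaking part of the quark mass matrix is proportional to
$\frac13{\rm diag}(-2,1,1)-{\rm diag}(0,1,-1)$. The first term is a $U$-spin
singlet, and the second is the component $\sigma_3$ of a triplet. Now restrict
$M$ to the $U$-spin triplet, so that it is a traceless $2\times2$ matrix. The two
doublets combine to spin 0 or 1. Hence there is one invariant without
$\sigma_3$, and there are two with a single $\sigma_3$:
\beq\label{first}
X_{ij}(M)=x_0\,M_{ij}+x_1\,[\sigma_3,M]_{ij}
+x_2\,\delta_{ij}\Tr(\sigma_3M)+\Ord(\ep^2)\,.
\eeq
Through first order this gives
\beq
X_{dK}=x_0+2x_1\,,\quad X_{sK}=x_0-2x_1\,,\quad
X_{dd}(\sigma_3)=x_0+2x_2\,,\quad X_{ss}(\sigma_3)=-x_0+2x_2\,.
\eeq
Since $\sigma_3=\sqrt{3/2}\,M_\eta-M_\pi/\sqrt2$, we obtain
\beq\label{sumrule}
X_{dK}+X_{sK}=\sqrt{\tfrac32}\,\big(X_{d\eta}-X_{s\eta}\big)
-\tfrac1{\sqrt2}\,\big(X_{d\pi}-X_{s\pi}\big)+\Ord(\ep^2)\,.
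\eeq
This is an amplitude sum rule of the type studied in Refs.~\cite{GR,GGS}.

\subsection{Eliminating the strong phases}

We now turn Eq.~(\ref{sumrule}) into a statement about observables. For the five
modes with $n_f\neq0$, write $T_f=t\,n_f(1+\tau_f)$, where $\tau_f=\Ord(\ep)$ is
complex. Apply the sum rule to $X=P-p\,T$. Then
$X_f=t\,n_f(1+\tau_f)(r_f-p)$ for these modes and $X_{s\pi}=P_{s\pi}$, so
\beq\label{step1}
\sum_f c_f\,(1+\tau_f)(r_f-p)=\frac{P_{s\pi}}{\sqrt2\,t}+\Ord(\ep^2)\,,
\eeq
where $c_f=(1,\,1,\,-\frac12,\,-\frac12,\,-1)$ for
$f=(dK,\,sK,\,d\pi,\,d\eta,\,s\eta)$.

The $c_f$ add up to zero, so $p$ drops out of the terms without $\tau_f$. In the
terms with $\tau_f$ we may use the values of $r_f-p$ from Table~\ref{tab:su3}.
This gives
\beq\label{step2}
\sum_f c_f\,r_f=\frac{P_{s\pi}}{\sqrt2\,t}
+\frac e2\,\big(\tau_{d\eta}-\tau_{d\pi}-\tau_{s\eta}\big)+\Ord(\ep^2)\,.
\eeq
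The right-hand side seems to contain several unknown phases. However,
$e/2=P_{s\pi}/(\sqrt2\,t)+\Ord(\ep)$, so to the required order it equals
\beq
\frac{P_{s\pi}}{\sqrt2\,t}\;
\frac{1+\tau_{d\eta}}{(1+\tau_{d\pi})(1+\tau_{s\eta})}\,.
\eeq
Since $n_{d\eta}/(n_{d\pi}n_{s\eta})=1/\sqrt2$, this is a double ratio of
amplitudes. We arrive at our main result,
\beq\label{main}
\boxed{\;r_{dK}+r_{sK}-r_{s\eta}-\frac{r_{d\pi}+r_{d\eta}}2
=W+\Ord(\ep^2)\,,\qquad
W\equiv\frac{P_{s\pi}\,T_{d\eta}}{T_{s\eta}\,T_{d\pi}}\;}
\eeq

All strong phases between different modes have collapsed into one, $\arg W$.
Equation~(\ref{main}) is complex, so one real condition survives when that phase
is eliminated. The mesons $B_d$, $B_s$, $\pi$ and $\eta$ each occur once in the
numerator and once in the denominator of $W$. As in Grinstein's double
ratio~\cite{Grinstein}, any smooth kinematic factor in the definition of the
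amplitudes therefore cancels to first order.

\subsection{\boldmath Determination of $\phi_d-\phi_s$ and $\beta$}

Multiply Eq.~(\ref{main}) by $\kappa$. By Eq.~(\ref{h}), the left-hand side
becomes
\beq\label{Z}
Z=h_{dK}-h_{s\eta}+\lb\Big[\tfrac12\,(h_{d\pi}+h_{d\eta})-h_{sK}\Big].
\eeq
By Eq.~(\ref{TP}), the magnitude of the right-hand side, $\varrho=\kappa|W|$, is
given by
\beq\label{rho}
\varrho^2=4\sin^2\!\gamma\;\frac{D_{s\pi}(0)}{D_{s\eta}(2\gamma)}\,
\frac{D_{d\eta}(2\gamma)}{D_{d\pi}(2\gamma)}\,.
\eeq
Thus the observables satisfy
\beq\label{circle}
|Z|=\varrho+\Ord(\kappa\ep^2)\,.
\eeq
We have not expanded in $V_{ub}$, and $|V_{ub}|$ is not an input. Rates enter
only as ratios of two decays of the same meson, so production fractions are not
needed either.

To solve for the phases, start from the conventional estimates $\phi_q^0$. They
follow, for example, from the real parts of the $SU(3)$ relations $r_{dK}=r_{sK}$
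and $r_{s\eta}=(3r_{d\pi}+r_{d\eta})/4$. Their errors,
$\delta_q=\phi_q-\phi_q^0$, are of order $\kappa\ep$. Let $Z^0$ be $Z$ evaluated
with $\phi_q^0$.

For the $b\to s$ modes $\Delta_f=\Ord(\kappa)$, so
$h_f=h_f^0-\delta_q+\Ord(\kappa^2\ep)$. The $b\to d$ modes are multiplied by
$\lb$. Therefore
\beq\label{Z0}
Z=Z^0-(\delta_d-\delta_s)+\Ord(\lb\kappa\ep)\,.
\eeq
Using $\phi_q^0$ in $\varrho$ changes it by no more than the last term, because
$|a_{s\pi}/a_{s\eta}|$ is itself of order $\kappa$ (or $\delta_I$). That term can
be absorbed in $\Ord(\kappa\ep^2)$.

The unknown $\delta_d-\delta_s$ is real. It moves $Z$ along a horizontal line in
the complex plane, and Eq.~(\ref{circle}) selects the points where this line
meets a circle. Hence
\beq\label{result}
\boxed{\;\phi_d-\phi_s=\phi_d^0-\phi_s^0+\re Z^0
-\sigma\sqrt{\varrho^2-(\im Z^0)^2}+\Ord(\kappa\ep^2)\;}
\eeq
where $\sigma$ is the sign of $\re W$. The root is set to zero if its argument is
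negative.

In the SM, Eq.~(\ref{result}) measures $2(\beta+\beta_s)$. Unitarity gives
\beq\label{betas}
\beta_s=\arg\bigg[1+\lb\,\frac{\sin\beta}{\sin(\beta+\gamma)}\,e^{i\gamma}\bigg],
\eeq
which has no hadronic uncertainty, so $\beta$ follows with the same accuracy.
With new physics in mixing, $\phi_d-\phi_s$ is the phase counterpart of
$\Delta m_d/\Delta m_s$.

\subsection{Accuracy of the construction}\label{sec:acc}

\paragraph{Special strong phases}
The intersection is poorly determined when the line is nearly tangent to the
circle. To quantify this, let $w=\kappa W$, and let $E=\Ord(\kappa\ep^2)$ bound
the neglected terms, so that $|Z-w|\le E$. Put $y=\min(|\im Z|,\varrho)$ and
$m=\sqrt{\varrho^2-y^2}$. Then $\big|y-|\im w|\big|\le E$, and
\beq
\big|m^2-(\re w)^2\big|=\big|(\im w)^2-y^2\big|\le2\varrho E\,.
\eeq
The error of Eq.~(\ref{result}) is consequently at most
\beq\label{err}
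E+\min\bigg\{\frac{2E}{|\cos\arg W|}\,,\ \sqrt{2\varrho E}\bigg\}\,.
\eeq
It is of second order if $\arg W$ is not close to $\pm90^\circ$. It is also of
second order for any phase if $W=\Ord(\ep^2)$. In the remaining case it may be as
large as $\kappa\ep\sqrt{|W|}$. The measured $\varrho$ and $\im Z^0$ show which
case applies.

\paragraph{The twofold ambiguity}
Table~\ref{tab:su3} gives $W=(r_{d\eta}-r_{d\pi})/4+\Ord(\ep)$. This fixes
$\sigma$ when $\re(r_{d\eta}-r_{d\pi})$ is larger than its $SU(3)$ breaking
corrections. Otherwise there are two solutions, and Sec.~\ref{sec:nonet} can be
used to choose between them. In every case the root is at most $\varrho$, so even
an upper limit on the $B_s\to\psi\pi^0$ rate bounds it.

\paragraph{Isospin violation}
This changes each $T_f$ and $P_f$ by $\Ord(\delta_I\,t)$, and so adds
$\Ord(\delta_I)$ to Eq.~(\ref{main}). The effect on the phase is only
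$\Ord(\kappa\delta_I)$.

One might worry about $B_s\to\psi\pi^0$, where the isospin violating $T_{s\pi}$
competes with $z_sP_{s\pi}$. However, $D_{s\pi}(0)$ projects out $P_{s\pi}$
exactly, whatever the value of $T_{s\pi}$. This is why the time dependence of
that mode is needed as well as its rate. By contrast, the rate asymmetries used
in Ref.~\cite{LR} bring in $\delta_I$ without the factor $\kappa$.

\subsection{Summary}

\begin{itemize}
\item Equation~(\ref{main}) follows from $SU(3)$ alone, and has no first order
correction from either $T_f$ or $P_f$.
\item It determines $\phi_d-\phi_s$ with errors of order $\kappa\ep^2$ and
$\kappa\delta_I$, for generic strong phases and up to a twofold ambiguity.
\end{itemize}

\section{\boldmath The $\eta'$ Modes, Limits of the Method, Conclusions}

\subsection{\boldmath Trading $B_s\to\psi\pi^0$ for $B_{d,s}\to\psi\eta'$}
\label{sec:nonet}

The expected $B_s\to\psi\pi^0$ branching ratio is only of order
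$10^{-7}$~\cite{LR}. This mode can be avoided by expanding also in $1/N_c$, which
we count as order $\ep$, as in large-$N_c$ chiral perturbation theory~\cite{KL}.
In this subsection we keep all terms linear in $\ep$ or $1/N_c$, and drop terms
of order $\ep^2$, $\ep/N_c$ and $1/N_c^2$.

The expansion is now about a degenerate nonet. Its mass matrix, including the
anomaly, is a covariant function of the small parameters. The dependence of the
amplitudes on the meson masses is therefore again part of the general expansion.
The physical states are eigenvectors of the mass matrix,
\beq
M_\eta={\rm diag}\Big(\frac c{\sqrt2},\frac c{\sqrt2},-s\Big),\qquad
M_{\eta'}={\rm diag}\Big(\frac s{\sqrt2},\frac s{\sqrt2},c\Big),
\eeq
where $c=\cos\varphi$ and $s=\sin\varphi$. We do not expand in the mixing angle
$\varphi$.

An invariant in which $M$ sits in a separate trace needs an extra quark loop, and
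is suppressed by $1/N_c$. Thus $\Tr M$ must be kept, while such a trace with a
mass insertion is of second order. The general amplitude is
\beq\label{nonetamp}
X_{ij}(M)=x_{ij}M_{ij}+\delta_{ij}\,\big(y_i\,M_{uu}+u\,\Tr M\big)\,,
\eeq
with no sums over $i$ and $j$. Here $u=\Ord(1/N_c)$, and $y_i^T=0$ by isospin. A
single mass insertion acts on either $i$ or $j$, so
$x_{ij}=x+x'\delta_{is}+x''\delta_{js}$. Define
\beq
p_{ij}=\frac{x^P_{ij}}{x^T_{ij}}\,,\qquad
e_i=\frac{y_i^P}{x^T_{ii}}\,,\qquad
o=\frac{u^T}{x^T}\,,\qquad
v=\frac{u^P}{x^T}-(p+e)\,o\,,
\eeq
where $p$ and $e$ are the leading order values of $p_{ij}$ and $e_i$. To first
order, the form of $x_{ij}$ implies
\beq\label{psum}
p_{ds}+p_{sd}=p_{dd}+p_{ss}\,.
\eeq

For $M=\eta,\eta'$ let $\zeta=M_{uu}/M_{ss}$, so that $\zeta_\eta=-c/(\sqrt2\,s)$
and $\zeta_{\eta'}=s/(\sqrt2\,c)$. Expanding the ratios $P_f/T_f$ gives
\begin{align}\label{rs}
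r_{dK}&=p_{ds}\,,\qquad r_{sK}=p_{sd}\,,\qquad r_{d\pi}=p_{dd}-e_d\,,\nonumber\\
r_{dM}&=p_{dd}+e_d+(2+1/\zeta)\,v\,,\\
r_{sM}&=p_{ss}+e_s\,\zeta+(1+2\zeta)\,\big[v+(1-\zeta)\,e\,o\big]\,.\nonumber
\end{align}
With weights $(s^2,c^2)$ for $(\eta,\eta')$, the averages of $\zeta$ and
$\zeta^2$ are $0$ and $\frac12$. The average of $(1+2\zeta)(1-\zeta)$ therefore
vanishes. With weights $(c^2,s^2)$, the average of $1/\zeta$ vanishes. Hence
\begin{align}
s^2r_{s\eta}+c^2r_{s\eta'}&=p_{ss}+v\,,\nonumber\\
\tfrac12\big(r_{d\pi}+c^2r_{d\eta}+s^2r_{d\eta'}\big)&=p_{dd}+v\,,\\
\sqrt2\,sc\,\big(r_{d\eta'}-r_{d\eta}\big)&=2v\,.\nonumber
\end{align}
Adding the first two lines, subtracting the third, and using Eq.~(\ref{psum}), we
find
\beq\label{nonet}
r_{dK}+r_{sK}=s^2r_{s\eta}+c^2r_{s\eta'}+\tfrac12\,r_{d\pi}
+b\,r_{d\eta}+\big(\tfrac12-b\big)\,r_{d\eta'}\,,\qquad
b=\frac{c^2}2+\sqrt2\,sc\,.
\eeq
The exchange amplitudes, their $SU(3)$ breaking, and the OZI violating amplitudes
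have all canceled.

In terms of observables, define
\beq\label{Zp}
Z'=h_{dK}-s^2h_{s\eta}-c^2h_{s\eta'}
+\lb\Big[\tfrac12\,h_{d\pi}+b\,h_{d\eta}
+\big(\tfrac12-b\big)h_{d\eta'}-h_{sK}\Big].
\eeq
Equation~(\ref{nonet}) says that $Z'=0$, and the steps leading to Eq.~(\ref{Z0})
then give
\beq\label{result2}
\boxed{\;\phi_d-\phi_s=\phi_d^0-\phi_s^0+\re Z'^{\,0}
+\Ord\big(\kappa\ep^2,\ \kappa\ep/N_c,\ \kappa/N_c^2\big)\;}
\eeq
This holds for all strong phases and has no twofold ambiguity. Moreover,
$\im Z'^{\,0}$ vanishes to the same order and is insensitive to $\phi_d-\phi_s$.
It measures the imaginary part of the neglected terms, and so tests the expansion.

\paragraph{The mixing angle}
The angle $\varphi$ is needed including its first order corrections, and the same
decays supply it. Equation~(\ref{nonetamp}) gives
\beq
\frac{T_{d\eta'}}{T_{d\eta}}=\frac sc\,\Big(1+\frac{\sqrt2\,o}{sc}\Big),\qquad
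\frac{T_{s\eta'}}{T_{s\eta}}=-\frac cs\,\Big(1+\frac{\sqrt2\,o}{sc}\Big).
\eeq
Therefore $\tan^4\varphi=D_{d\eta'}D_{s\eta}/(D_{d\eta}D_{s\eta'})$ up to second
order, with each $D_f$ evaluated at $2\gamma$.

LHCb has used this double ratio, with rates in place of the $D_f$, to obtain
$\varphi=(41.6^{+1.0}_{-1.2})^\circ$~\cite{LHCbeta}. For that value $s^2=0.44$,
$c^2=0.56$ and $b=0.98$. The gluonic angle of $28^\circ$ quoted there corresponds
to $\re o\simeq-0.04$, which suggests that OZI violation is indeed small in these
decays.

\paragraph{\boldmath A check of Eq.~(\ref{main})}
Equation~(\ref{nonetamp}) also gives
$W=-e_s\zeta_\eta-(1+2\zeta_\eta)(1-\zeta_\eta)\,e\,o$. Combining this with
Eq.~(\ref{rs}),
\beq
\sum_fc_f\,r_f-W=-\frac{(1+2\zeta_\eta)^2}{2\zeta_\eta}\;v\simeq0.22\,v\,.
\eeq
The coefficient has a double zero at the octet value $\zeta_\eta=-\frac12$, as
Eq.~(\ref{main}) requires. We also learn that $\eta$--$\eta'$ mixing of any size
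leaves Eq.~(\ref{main}) intact in the OZI limit.

\paragraph{Vector mesons}
Setting $u=0$ and assuming ideal mixing in Eq.~(\ref{nonetamp}) gives, for each
polarization,
\beq
r_{dK^*}+r_{sK^*}=r_{s\phi}+\tfrac12\,(r_{d\rho}+r_{d\omega})
+\Ord(\ep^2,\,1/N_c)\,.
\eeq
The $K^*$ must be reconstructed in $K_S\pi^0$. In this case the leading OZI
violation does not cancel.

\subsection{Can one do better?}\label{sec:nogo}

It is known that a weak phase can be traded for hadronic
parameters~\cite{LSS,BS}. By tracking the order in $\ep$ of this trade, we can
find the limits of any analysis based on $SU(3)$ power counting. The argument
allows all rates and asymmetries of a multiplet to be used, including those of
charged $B$ decays.

Consider the transformation
\beq
a_f\to e^{i\kappa k/2}\,a_f\,,\qquad \bar a_f\to e^{-i\kappa k/2}\,\bar a_f\,,
\eeq
with $k$ real. It leaves $\Gamma_f$ and $C_f$ unchanged. It also leaves
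$\lambda_f$ unchanged if we shift $\phi_q\to\phi_q-\kappa k$. By Eq.~(\ref{amp})
it is a real linear map on $(T_f,P_f)$, which to first order in $k$ is
\beq\label{rep}
\delta P_f=k\,\frac{\im z_s}{\im z_j}\,\big(T_f+P_f\,\re z_j\big)\,,\qquad
\delta T_f=-k\,\frac{\im z_s}{\im z_j}\,\big(T_f\,\re z_j+|z_j|^2P_f\big)\,.
\eeq
For $j=s$ the change is $\delta P_f=kT_f$, up to $\Ord(\lb k)$. For $j=d$ the
whole change is $\Ord(\lb k)$.

Let $k=k_{ij}$ depend on the spectator and on the transition, treating $B^+$ like
$B_d$. The $2\times2$ matrix of changes in Eq.~(\ref{rep}) can then be written as
\beq
L_{ij}=L_0+L_1\,\delta_{is}+L_2\,\delta_{js}+L_3\,\delta_{is}\delta_{js}\,,\qquad
L_3=L_{ss}-L_{sd}-L_{ds}+L_{dd}\,.
\eeq
Multiplying by $\delta_{is}$ or $\delta_{js}$ is an insertion of the strange quark
mass on the $B$ meson or on the Hamiltonian. The transformed amplitudes therefore
obey the same power counting as the original ones, provided that
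$L_{1,2}=\Ord(\ep)$ and $L_3=\Ord(\ep^2)$.

The map also feeds a piece of size at most $k\lb R^2P_f$ into $T_f$. For
$k\sim\ep$ this is about $2\times10^{-3}P_f$, which is smaller than the isospin
violation that $T_f$ may contain in any case. There are three consequences.

\begin{enumerate}
\item Take all $k_{ij}=k$. Then $L_1=L_3=0$, so $k=\Ord(\ep)$ is allowed. No
observable changes, but both $\phi_d$ and $\phi_s$ shift by $\Ord(\kappa\ep)$.
Only their difference can be known to second order, unless there is outside
information such as Eq.~(\ref{betas}).

\item Suppose that no mixing-induced observable of a $b\to s$ decay of the $B_s$
in this multiplet is used. Take $k_{dd}=k_{ds}=k_{ss}=k$ and $k_{sd}=0$, and keep
$\phi_s$ fixed. Then $L_3=L_{dd}=\Ord(\lb k)$, so $k=\Ord(\ep)$ is again allowed.
Thus $\phi_d$ has an error of order $\kappa\ep$, even if $\phi_s$ and $\gamma$
are known exactly.

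Adding the $\psi V$ and $D\bar D$ modes of Ref.~\cite{DFM} does not help, since
in those multiplets it is enough to take $k_{dd}=k$ and the other $k_{ij}=0$.
This is why $B_s\to\psi\eta$ had to appear in our relations, and why the earlier
methods stop at first order.

\item Take $k_{dd}=k_{ds}=k$ and $k_{sd}=k_{ss}=0$. Now $L_3=\Ord(k)$, so
$k=\Ord(\ep^2)$ is allowed. No observable changes, and $\phi_d-\phi_s$ shifts by
$\Ord(\kappa\ep^2)$. The order of the error in Eq.~(\ref{result}) is therefore
the best possible.
\end{enumerate}

The last two statements remain true if the SM is imposed. The accompanying change
of $\beta_s$ is smaller than that of $\beta$ by a factor of order $\lb$, and is
compensated by $\Ord(\lb k)$ shifts of $k_{sd}$ and $k_{ss}$. The change of $R$
is absorbed in the normalization of $P_f$. None of the three statements applies
to dynamical calculations of $r_f$, or to penguin-free $b\to c\bar ud$
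determinations of $\beta$~\cite{GW}.

\subsection{Final remarks}

Table~\ref{tab:comp} compares the methods. For $|r_f|\sim1$ and $\ep\sim0.2$, the
first order error is $\kappa\ep\sim0.4^\circ$, similar to the $0.3^\circ$
assigned in Ref.~\cite{DFM}. The errors of Eq.~(\ref{result}) are
$\kappa\ep^2\sim0.08^\circ$ and $\kappa\delta_I\sim0.02^\circ$. These are power
counting estimates rather than bounds, and they decrease if the $P_f$ are small.

\begin{table}[t]
\centering
\begin{tabular}{lll}\hline\hline
Method & Theory input & Hadronic error of $2\beta$ in the SM\\ \hline
$B\to\psi K_S$ alone~\cite{ZL} & none & $\kappa$\\
Control modes~\cite{Fleischer,CPS,FFJM,Jung,DFM} & $SU(3)$ & $\kappa\ep$\\
Relation of Ref.~\cite{LR} & $SU(3)$ & $\kappa\ep,\ \kappa R,\ \delta_I$\\ \hline
Eq.~(\ref{result}), generic $\arg W$ & $SU(3)$ & $\kappa\ep^2,\ \kappa\delta_I$\\
Eq.~(\ref{result2}) & $SU(3)$, $1/N_c$ &
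$\kappa\ep^2,\ \kappa\ep/N_c,\ \kappa/N_c^2,\ \kappa\delta_I$\\ \hline\hline
\end{tabular}
\caption{Leading hadronic errors of the determinations of $\beta$ from
$B\to\psi K_S$.}
\label{tab:comp}
\end{table}

The gain is in the theoretical error, and we cannot yet quote a better value of
$\beta$. All seven decays in Eq.~(\ref{Zp}) have been observed. The asymmetries
are measured in $B_{d,s}\to\psi K_S$ and $B_d\to\psi\pi^0$~\cite{CMS,DFM}, but we
know of no time dependent $CP$ measurement in the $\eta^{(\prime)}$ modes.

The statistical error of Eq.~(\ref{result2}) will be dominated by
$B_s\to\psi\eta^{(\prime)}$, of which LHCb has reported about $1.2\times10^4$
events~\cite{LHCbeta}. With $N$ perfectly tagged events the error of a phase is
about $\sqrt{2/N}$, so reaching $0.1^\circ$ takes $N\sim7\times10^5$. This
probably calls for a high luminosity $Z$ factory. Section~\ref{sec:nogo} shows
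that $SU(3)$ offers no way around such a measurement.

\subsubsection{Summary}

\begin{itemize}
\item The hadronic error of the $\sin2\beta$ measurement can be reduced from
first to second order in $SU(3)$ breaking, using data and symmetry alone.
\item With the $1/N_c$ expansion in addition, a linear relation does this using
only observed decays, and its imaginary part provides a test.
\item The protected quantity is $\phi_d-\phi_s$. Measuring it to this order
requires a $B_s$ asymmetry such as that in $B_s\to\psi\eta$, and $SU(3)$ cannot
take it further.
\end{itemize}

\end{document}
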